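\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof that a single incoming wave determines\\
a rectangular grating and its refractive index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the inverse diffraction problem for penetrable rectangular gratings
in TE polarization. Xiang and Hu showed that the near field of one plane wave,
recorded above the grating, determines both the profile and the refractive index
below it. We give a short, self-contained proof. It compares two gratings only
along the top of the highest layer in which they differ, and it replaces corner
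singularity analysis by Green's formula with one rational test function. An
appendix shows that the sign condition on the contrasts in the original theorem
can be dropped.
\end{abstract}

\section{Introduction}

Diffraction gratings are basic components in optics; see \cite{Petit} for the
physical and mathematical background. To inspect a manufactured grating, one
illuminates it and tries to infer its shape and material from the reflected
field. This article concerns uniqueness in that problem when the grating is
penetrable and rectangular, the polarization is TE, and only one plane wave is
available.

A perfectly reflecting profile is determined by one plane wave in an absorbing
medium \cite{Bao}, by infinitely many quasi-periodic waves \cite{Kirsch}, or by
finitely many frequencies if its height is bounded in advance \cite{HK}. For
polygonal profiles a small number of plane waves is enough \cite{ESY,EY07}.

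Penetrable gratings were first treated with families of incident waves or of
frequencies \cite{Str,EY04}. The single-wave theorem for rectangular profiles is
due to Xiang and Hu \cite{XH}. Their proof distinguishes three relative positions
of the corners of two profiles. It uses Dirichlet and Neumann asymptotics in
weighted H\"older spaces, special solutions with logarithmic terms, a determinant
computation, and corner results from \cite{EH15,EH18,HL}. The refractive index
needs a further argument. Their sequel \cite{XH2} on TM polarization suggests a
second route to the TE case, which again rests on corner expansions and the same
three cases.

The proof given here has two features. i) It needs only one local configuration.
Along the top of the highest layer in which the two media differ, the fields
agree on a whole half-plane. Non-convex corners therefore never have to be
analyzed, and the profile and the index are obtained together. ii) In that
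configuration, Green's formula with the test function $(z-i\varepsilon)^{-n-3}$
reduces the problem to an explicit integral. Apart from interior regularity for
the Laplacian and basic complex analysis, everything used in the main proof is
proved below.

Several of the ideas are borrowed. Lemma~\ref{lem:HW} is a case of the theorem of
Hartman and Wintner \cite{HW}, and its proof is a version of their argument,
which goes back to Carleman \cite{Car}. Pairing the leading harmonic polynomial
of a wave with a concentrating test solution is the strategy of Bl{\aa}sten,
P\"aiv\"arinta and Sylvester \cite{BPS}; see \cite{SS} for a related rescaling.
Test functions whose pole approaches an interface were used by Isakov \cite{Isa}.
Bl{\aa}sten and Liu \cite{BL} recover piecewise constant media by removing one
cell or nested layer at a time. The work closest to Lemma~\ref{lem:jump}, apart
from Case two in \cite{XH}, is that of Ruff and Xiao \cite{RX} on ``split
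corners'', which include a flat interface along which the contrast jumps. Using
complex geometrical optics solutions, they show that sources with such a jump
radiate, and they derive non-scattering conditions for media and incident waves
of any vanishing order. Lemma~\ref{lem:jump} is a two-medium statement of this
kind. What we add is its elementary proof, the reduction of the whole theorem to
it, and the removal of the sign condition.

Section~\ref{sec:form} states the problem and the theorem.
Section~\ref{sec:lem} contains the two lemmas, and Section~\ref{sec:proof}
deduces the theorem from them. The appendix, Section~\ref{sec:app}, removes the
sign condition and is not needed for the main proof. Section~\ref{sec:end}
comments on the scope of the method.

\section{Mathematical formulation and main result}\label{sec:form}

Let $\mathcal A$ be the class of curves $\Lambda\subset\R^2$ without
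self-intersections that are $2\pi$-periodic in $x_1$ and consist, in each period,
of finitely many horizontal and vertical segments. Such a curve is the common
boundary of two connected open sets, $\Omega^+_\Lambda$ above and
$\Omega^-_\Lambda$ below. Write $\Lambda^+$ and $\Lambda^-$ for the maximum and
minimum of $x_2$ on $\Lambda$. Given distinct wave numbers $k_1,k_2>0$, put
\[
q=k_1^2\ \text{ in }\Omega_\Lambda^+,\qquad q=k_2^2\ \text{ in }\Omega_\Lambda^-.
\]
Fix $\theta\in(-\pi/2,\pi/2)$ and the incident wave
$u^i=e^{i\alpha x_1-i\beta x_2}$, where $\alpha=k_1\sin\theta$ and
$\beta=k_1\cos\theta>0$. In TE polarization the total field and its normal
derivative are continuous across $\Lambda$. The direct problem is thus to find
$u\in H^1_{\rm loc}(\R^2)$, with $e^{-i\alpha x_1}u$ $2\pi$-periodic in $x_1$,
such that
\begin{align}
\Delta u+qu&=0 &&\text{weakly in }\R^2,\label{eq:pde}\\
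u&=u^i+\sum_{n\in\mathbb Z}A_n^+e^{i\alpha_nx_1+i\beta_n^+x_2}
   &&\text{for }x_2>\Lambda^+,\label{eq:up}\\
u&=\sum_{n\in\mathbb Z}A_n^-e^{i\alpha_nx_1-i\beta_n^-x_2}
   &&\text{for }x_2<\Lambda^-.\label{eq:down}
\end{align}
Here $\alpha_n=n+\alpha$, $\beta_n^+=(k_1^2-\alpha_n^2)^{1/2}$ and
$\beta_n^-=(k_2^2-\alpha_n^2)^{1/2}$, the roots having non-negative real and
imaginary parts. In \cite{XH} the profiles are also assumed to have no overhangs,
and the direct problem is then shown to be uniquely solvable. We use neither that
assumption nor that result.

\begin{theorem}[Xiang and Hu]\label{thm:main}
Fix $k_1$ and $\theta$. For $j=1,2$, let $u_j$ solve
\eqref{eq:pde}--\eqref{eq:down} with $(\Lambda,k_2)=(\Lambda_j,k_{j,2})$, where
\begin{itemize}
\item[(i)] $\Lambda_1,\Lambda_2\in\mathcal A$ are not both straight lines;
\item[(ii)] $k_{1,2},k_{2,2}>0$ are both larger or both smaller than $k_1$.
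\end{itemize}
Suppose that, for some $b>\max\{\Lambda_1^+,\Lambda_2^+\}$,
\begin{equation}\label{eq:data}
u_1(x_1,b)=u_2(x_1,b),\qquad 0<x_1<2\pi.
\end{equation}
Then $\Lambda_1=\Lambda_2$ and $k_{1,2}=k_{2,2}$.
\end{theorem}

\begin{remark}
The exclusion of two straight lines is tacit in \cite{XH}, where the argument
starts from a corner, and it is necessary. For $\Lambda=\{x_2=h\}$, match the
Fourier modes of \eqref{eq:up} and \eqref{eq:down} on $\Lambda$. Since
$k_1\ne k_2$, we have $\beta_n^++\beta_n^-\neq0$ for all $n$, and the field above
$\Lambda$ equals
\begin{equation}\label{eq:flat}
v=e^{i\alpha x_1}\Big(e^{-i\beta x_2}
 +\frac{\beta-\beta_0^-}{\beta+\beta_0^-}\,e^{i\beta(x_2-2h)}\Big).
\end{equation}
The heights $h$ and $h-\pi/\beta$ therefore produce the same data.
\end{remark}

\section{Preliminary lemmas}\label{sec:lem}

We identify $x$ with $z=x_1+ix_2=re^{i\varphi}$ and write $B_R=\{|z|<R\}$,
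$\partial=\frac12(\partial_1-i\partial_2)$ and
$\bar\partial=\frac12(\partial_1+i\partial_2)$. All coefficients $q$ are real and
bounded, so the real and imaginary parts of a solution of $\Delta u+qu=0$ are
again solutions. By interior regularity, every $H^1_{\rm loc}$ solution lies in
$H^2_{\rm loc}\cap C^1$ \cite[Theorem 8.8 and Lemma 4.1]{GT}. Recall also that
for $f\in L^\infty(B_R)$ the Cauchy transform
\[
Tf(z)=\frac1\pi\int_{B_R}\frac{f(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is continuous on $\overline{B_R}$, satisfies $|Tf|\le4R\|f\|_\infty$ there, and
solves $\bar\partial Tf=f$ weakly in $B_R$.

The first lemma is classical \cite{Car,HW}. We include a proof for completeness.

\begin{lemma}\label{lem:HW}
Let $u\not\equiv0$ be a real solution of $\Delta u+qu=0$ in a connected open set
$D$. For each $z_0\in D$ there are an integer $n\ge0$ and a complex number
$a\ne0$, real if $n=0$, such that
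\begin{equation}\label{eq:lead}
u(z_0+z)=\re(az^n)+o(|z|^n)\qquad\text{as }z\to0.
\end{equation}
In particular, a real or complex solution in $D$ that vanishes on a disk vanishes
identically.
\end{lemma}

\begin{proof}
Let $z_0=0$. If $u(0)\ne0$, take $n=0$. Otherwise choose $R$ with
$\overline{B_R}\subset D$ and $8R^2\|q\|_\infty\le1$, and put $g=\partial u$ and
$g_l=z^{-l}g$. Then
\begin{equation}\label{eq:g}
\bar\partial g=-\tfrac14qu,\qquad u(z)=2\re\int_0^1z\,g(tz)\,dt.
\end{equation}
Suppose that $g_l$ extends continuously to $\overline{B_R}$, as it does for
$l=0$. By \eqref{eq:g},
\begin{equation}\label{eq:bound}
|u(z)|\le2M_l|z|^{l+1},\qquad M_l:=\max_{\overline{B_R}}|g_l|.
\end{equation}
If $g_l(0)\ne0$, then \eqref{eq:g} gives \eqref{eq:lead} with $n=l+1$ and
$a=2g_l(0)/n$, and we stop.

Let $g_l(0)=0$. The function $f=-qu/(4z^{l+1})$ is bounded by \eqref{eq:bound},
and $g_{l+1}-Tf$ is holomorphic in $B_R\setminus\{0\}$ and is $o(1/|z|)$ at $0$.
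Its singularity is removable, so $g_{l+1}$ is continuous and the process goes on.
Moreover, \eqref{eq:bound} for $l+1$ gives
$|Tf|\le2R^2\|q\|_\infty M_{l+1}\le\frac14M_{l+1}$. The maximum principle for
$g_{l+1}-Tf$ then yields $M_{l+1}\le R^{-l-1}M_0+\frac12M_{l+1}$, whence
\[
|g(z)|\le2M_0\,(|z|/R)^{l+1}\qquad\text{in }B_R.
\]
If the process never stops, it follows that $g=0$, and so $u=0$, in $B_R$.

Thus every point of $D$ is of one of two types. Either $u$ vanishes near it, or
\eqref{eq:lead} holds and $|u|+|g|>0$ in a punctured neighborhood of it. The
points of each type form an open set. As $D$ is connected and $u\not\equiv0$, all
points are of the second type.
\end{proof}

The second lemma says that if two fields agree above a line, then the difference
of their coefficients cannot jump immediately below it.

\begin{lemma}\label{lem:jump}
Let $\Delta u_j+q_ju_j=0$ in $B_R$ for $j=1,2$, with $u_1\not\equiv0$. Suppose
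that, for some constants $m_\pm$,
\[
u_1=u_2\ \text{ in }B_R\cap\{x_2>0\},\qquad
q_2-q_1=m_\pm\ \text{ in }B_R\cap\{x_2<0,\ \pm x_1>0\}.
\]
Then $m_+=m_-$.
\end{lemma}

\begin{proof}
Passing to real or imaginary parts, we may assume that $u_1$ and $u_2$ are real.
They agree on a half-disk, so by Lemma~\ref{lem:HW} both are non-trivial and they
have the same leading term $H=\re(az^n)$ at the origin.

Take $\chi\in C_c^\infty(B_R)$ equal to $1$ near $0$, and put
$w=\chi(u_1-u_2)$ and $F=\Delta w$. Then $w$ has compact support in
$\{x_2\le0\}$, and $F$ is bounded. Writing $m(x)=m_\pm$ for $\pm x_1>0$, we have
\[
F=q_2u_2-q_1u_1=mH+o(|z|^n)\qquad\text{as }z\to0,\ x_2<0.
\]
In particular, $|F|\le C|z|^n$ everywhere.

For $\varepsilon>0$ the function $(z-i\varepsilon)^{-n-3}$ is harmonic near the
support of $w$, so Green's formula gives
$\int F(z)(z-i\varepsilon)^{-n-3}\,dx=0$. Replace $z$ by $\varepsilon z$ and let
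$\varepsilon\to0$:
\begin{equation}\label{eq:limit}
0=\int_{x_2<0}\frac{\varepsilon^{-n}F(\varepsilon z)}{(z-i)^{n+3}}\,dx
\ \longrightarrow\ \int_{x_2<0}\frac{mH}{(z-i)^{n+3}}\,dx.
\end{equation}
Dominated convergence applies because $|z-i|^2\ge1+|z|^2$ for $x_2<0$, so that
the integrands are bounded by $C(1+|z|^2)^{-3/2}$.

We compute the last integral in polar coordinates. We have
$2H=r^n(ae^{in\varphi}+\bar ae^{-in\varphi})$ and, for $-\pi<\varphi<0$,
\[
\int_0^\infty\frac{r^{n+1}\,dr}{(re^{i\varphi}-i)^{n+3}}
=\frac{i}{n+2}\bigg[\Big(\frac{r}{re^{i\varphi}-i}\Big)^{n+2}\bigg]_0^\infty
=\frac{i}{n+2}\,e^{-i(n+2)\varphi}.
\]
Hence \eqref{eq:limit} says that
\[
\int_{-\pi}^0m\,\big(ae^{-2i\varphi}+\bar ae^{-2i(n+1)\varphi}\big)\,d\varphi=0.
\]
Both exponentials have integral zero over $(-\pi,0)$. We may therefore replace
$m$ by $m-m_-$, which leaves an integral over $(-\pi/2,0)$. Evaluating it gives
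\[
(m_+-m_-)(a+\gamma_n\bar a)=0,\qquad\gamma_n=\frac{1+(-1)^n}{2(n+1)}.
\]
The second factor is not zero, since it equals $2a$ for $n=0$, while
$0\le\gamma_n<1$ for $n\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: determination of grating profiles and
refractive indices}\label{sec:proof}

Write $\Omega_j^\pm=\Omega_{\Lambda_j}^\pm$ and $c_j=k_{j,2}^2-k_1^2\ne0$. The
coefficient of the $j$th grating is $q_j=k_1^2+c_j\mathbf 1_{\Omega_j^-}$. It
determines $\Lambda_j$ and $k_{j,2}$, so it suffices to prove that $q_1=q_2$
almost everywhere.

By \eqref{eq:data}, the two fields have the same Rayleigh coefficients $A_n^+$.
Hence $u_1=u_2$ for $x_2>b$. Their zeroth Fourier mode there is
$e^{-i\beta x_2}+A_0^+e^{i\beta x_2}\not\equiv0$, so by Lemma~\ref{lem:HW}
neither field vanishes on any disk.

\medskip\noindent\textbf{Step 1: Neither profile is a straight line.}
Suppose that $\Lambda_1$, say, is a line. Then $u_2=v$ for $x_2>\Lambda_2^+$,
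where $v$ is the function \eqref{eq:flat}, which solves $\Delta v+k_1^2v=0$ in
all of $\R^2$. By (i), $\Lambda_2$ has a corner at height $\Lambda_2^+$. Near it,
$q_2-k_1^2$ equals $0$ in one lower quadrant and $c_2\neq0$ in the other. This
contradicts Lemma~\ref{lem:jump} for the pair $v,u_2$.

\medskip\noindent\textbf{Step 2: The highest layer in which the media differ.}
Assume that $q_1\ne q_2$. The horizontal segments of $\Lambda_1$ and $\Lambda_2$
lie on finitely many lines. These cut the plane into open strips, two of them
half-planes, and on each strip $q_1$ and $q_2$ are step functions of $x_1$ alone.
Let $S$ be the highest strip on which they are not identical, let $x_2=t$ be its
upper edge, and put $U=\{x_2>t\}$.

In $U$ we have $q_1=q_2$, so Lemma~\ref{lem:HW} applied to $u_1-u_2$ gives
$u_1=u_2$ there. By Lemma~\ref{lem:jump}, applied in small disks centered on
$x_2=t$, the step function $q_2-q_1$ on $S$ has no jumps. Thus
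\begin{equation}\label{eq:const}
q_2-q_1=m\quad\text{in }S,\qquad\text{for a constant }m\ne0.
\end{equation}

\medskip\noindent\textbf{Step 3: The contradiction.}
If $S$ meets $\Omega_1^+$, then \eqref{eq:const} forces $m=c_2$. If $S$ meets
$\Omega_2^+$, it forces $m=-c_1$. By (ii) these cannot both happen, so we may
assume that $S$ does not meet $\Omega_1^+$.

Since $\Omega_1^+$ is open and connected, it then lies in $U$, and so
$\Lambda_1\subset\overline U$. As $\Lambda_1$ is not a line, it meets $U$, and
therefore $\Omega_1^-$ meets $U$. But $q_1=q_2$ in $U$. It follows that $c_1=c_2$
and that $\Omega_2^-$ meets $U$ as well. Being connected and unbounded below,
$\Omega_2^-$ must also meet $S$. On $S\cap\Omega_2^-$ we find
$m=c_2-c_1=0$, contrary to \eqref{eq:const}. This proves
Theorem~\ref{thm:main}.\qed

\section{Appendix: removal of the sign condition}\label{sec:app}

Condition (ii) was used only to exclude $c_1=-c_2$ in Step 3. That case can be
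handled by combining Lemma~\ref{lem:jump} with the modal expansion familiar from
the theory of lamellar gratings \cite{Bot}.

\begin{theorem}
Theorem~\ref{thm:main} holds for all
$k_{1,2},k_{2,2}\in(0,\infty)\setminus\{k_1\}$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:proof}, it remains to rule out that $S$ meets both
$\Omega_1^+$ and $\Omega_2^+$. In that case $m=c_2=-c_1$. Since $c_1\ne c_2$, we
have $q_1=q_2=k_1^2$ in $U$. In $S$ we have $q_1=p(x_1)$ and $q_2=p(x_1)+m$, where
the step function $p$ takes both values $k_1^2$ and $k_1^2-m$. We shall continue
$u_1$ from $S$ across $x_2=t$ as a solution of $\Delta V+pV=0$.

Translate so that $t=0$, and choose $d>0$ with $\{-d\le x_2<0\}\subset S$. The
operator $-\partial_1^2-p$ with $\alpha$-quasi-periodic boundary conditions is
self-adjoint in $L^2(0,2\pi)$. It has an orthonormal basis of eigenfunctions
$\phi_l$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Since $p$ is
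bounded, $\lambda_l$ grows like $l^2$ by the min-max principle, and
$\|\phi_l'\|_{L^2}^2\le\lambda_l+\|p\|_\infty$. On $[-d,0]$ the functions
$y_{j,l}(x_2)=\int_0^{2\pi}u_j\overline{\phi_l}\,dx_1$ satisfy
\[
y_{j,l}''=\sigma_{j,l}^2\,y_{j,l},\qquad
\sigma_{1,l}^2=\lambda_l,\quad\sigma_{2,l}^2=\lambda_l-m.
\]
Because $u_j\in C^1$, they and their first derivatives are bounded uniformly in
$l$. Because $u_1=u_2$ in $U$, the values $\xi_l=y_{j,l}(0)$ and
$\eta_l=y_{j,l}'(0)$ do not depend on $j$.

Let $l$ be so large that we can take $\sigma_{j,l}\ge1$. The function
$e^{\sigma_{j,l}x_2}(y_{j,l}'-\sigma_{j,l}y_{j,l})$ is constant. Comparing its
values at $0$ and $-d$ gives
\[
|\eta_l-\sigma_{j,l}\xi_l|\le C\sigma_{j,l}\,e^{-d\sigma_{j,l}},\qquad j=1,2.
\]
As $\sigma_{1,l}-\sigma_{2,l}=m/(\sigma_{1,l}+\sigma_{2,l})$ with $m\ne0$, these
two inequalities imply
\[
\sqrt{\lambda_l}\,|\xi_l|+|\eta_l|\le C\lambda_l^{3/2}e^{-d\sqrt{\lambda_l}}.
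\]
Extend every $y_{1,l}$ to $x_2>0$ by its differential equation. For large $l$ and
$|x_2|\le d/2$ we obtain
$|y_{1,l}|+|y_{1,l}'|\le C\lambda_l^{3/2}e^{-d\sqrt{\lambda_l}/2}$. The series
$V=\sum_ly_{1,l}(x_2)\phi_l(x_1)$ therefore converges in $H^1_{\rm loc}$ on the
strip $|x_2|<d/2$. It solves $\Delta V+pV=0$ there and equals $u_1$ for $x_2<0$.

For $x_2>0$, the coefficients in the equations for $V$ and $u_1$ differ by
$p(x_1)-k_1^2$, which has a jump. After the reflection $x_2\mapsto-x_2$, this
contradicts Lemma~\ref{lem:jump}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

One plane wave, measured above the grating, distinguishes any two different
penetrable rectangular gratings that are not both flat. This holds whatever the
signs of the contrasts, and the profiles may have overhangs. Step 2 is not
restricted to two materials. For any two media made of finitely many layers, each
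with a real step coefficient depending on $x_1$, equal data force the
coefficients to differ by a constant in the highest layer where they differ at
all. The method does rely on the contrast being in the lowest-order term of the
equation. In TM polarization Lemma~\ref{lem:HW} fails at corners, and we refer to
\cite{XH2} for that case.

\end{document}
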